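\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\OK}{\mathfrak{O}_{K}}
\newcommand{\OL}{\mathfrak{O}_{L}}
\renewcommand{\OE}{\mathfrak{O}_{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}

\title[Resolvents and tame radical extensions]{Resolvents and the Hopf-Galois module structure of tame radical extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a tame radical extension of number fields of prime degree $p$. For $L/K$ non-normal and $p$ unramified in $K$, Truman proved that the ring of integers $\OL$ is locally free over its associated order in the unique Hopf-Galois structure on $L/K$, and that it is free exactly when the conditions found by G\'{o}mez Ayala for Kummer extensions hold. We give a short proof of both statements, using an integer of trace one and Cramer's rule in place of local integral bases, locally free class groups and id\`{e}les. The proof needs no hypothesis on the ramification of $p$ in $K$, and it treats normal and non-normal extensions together.
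\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

The normal integral basis problem asks whether the ring of integers $\OL$ of a Galois extension of number fields $L/K$ with group $G$ is free over $\OK[G]$. Hopf-Galois theory gives the question a meaning for many extensions that are not normal. The group algebra $K[G]$ is replaced by a Hopf algebra $H$ giving a Hopf-Galois structure on $L/K$ (we refer to \cite{Childs00} for background), and the integral group ring by the {\em associated order}
\[ \A = \{ h \in H \mid h \cdot \OL \subseteq \OL \}. \]
One then asks whether $\OL$ is locally free over $\A$ and, if so, whether it is free.

Throughout, $K$ is a number field, $p$ is a prime, $\zeta$ is a root of unity of order $p$, and $L/K$ is an extension of degree $p$ generated by a $p$th root of an element of $K$. We assume that $L/K$ is {\em tame}, meaning that no ramification index is divisible by the corresponding residue characteristic. There is only one Hopf-Galois structure on $L/K$. When $\zeta \in K$ it is the classical one, and the two questions are answered by theorems of Noether and of G\'{o}mez Ayala \cite{GomezAyala94}. When $\zeta \notin K$ and $p$ is unramified in $K$, they are answered by Truman \cite{Truman20}.

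Our purpose is to give a simpler proof of Truman's results. We show directly that an integer generates $\OL$ precisely when each of its Lagrange resolvents generates the module of integers in the corresponding eigenspace of $H$. This holds both over $\OK$ and over its localizations. The local statement gives local freeness, and the global statement is the criterion for freeness. Neither of the conditions ``$\zeta \notin K$'' and ``$p$ is unramified in $K$'' is used, so we also recover G\'{o}mez Ayala's theorem and cover the non-normal extensions excluded from \cite{Truman20}. Beyond elementary algebra and ideal theory we quote two results: Dedekind's theorem on the different, to obtain an integer of trace one, and the theorem of Greither and Pareigis, to identify $H$.

Section \ref{section_earlier} recalls the known criteria and the methods behind them. Section \ref{section_resolvents} contains the two arithmetic facts that we need (lemmas \ref{lem_eigenspaces} and \ref{lem_trace}), and section \ref{section_HGS} describes $H$. In section \ref{section_HGMS} we characterize generators by their resolvents (proposition \ref{prop_generators}) and deduce local freeness (theorem \ref{thm_local}) and the criterion for freeness (theorem \ref{thm_global}). Section \ref{section_unramified}, which is not needed for these theorems, recovers the particular local generators written down in \cite{Truman20}.

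\section{The criteria of G\'{o}mez Ayala and Truman} \label{section_earlier}

Call $\beta \in \OL$ a {\em radical generator} if $L=K(\beta)$ and $b=\beta^{p}$ lies in $\OK$. Such elements exist, as one sees by clearing denominators. In the terminology of \cite{CorsoRossi10} and \cite{Truman20}, the {\em ideals associated to $b\OK$} are
\[ \bb_{j} = \prod_{\p} \p^{\lfloor j v_{\p}(b)/p \rfloor} \qquad (0 \leq j \leq p-1), \]
where $\p$ runs through the nonzero primes of $\OK$. Consider the following condition on $\beta$:
\begin{equation} \label{eqn_condition}
\text{the ideals $\bb_{j}$ have generators $b_{j} \in \OK$ for which } \sum_{j=0}^{p-1} \frac{\beta^{j}}{b_{j}} \in p\OL.
\end{equation}
G\'{o}mez Ayala \cite{GomezAyala94} proved that, when $\zeta \in K$, the extension $L/K$ has a normal integral basis if and only if some radical generator satisfies \eqref{eqn_condition}. Truman \cite[Theorems 5.1 and 5.5]{Truman20} proved that, when $\zeta \notin K$ and $p$ is unramified in $K$, the $\A$-module $\OL$ is locally free, and is free if and only if some radical generator satisfies \eqref{eqn_condition}. In each case a generator of the module is the sum in \eqref{eqn_condition} divided by $p$.

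Truman's proof starts from the ramification theory of the Kummer extension $L(\zeta)/K(\zeta)$, which he uses to normalize the radical and to compute an integral basis at every prime. These bases give local freeness. A result of Bley and Johnston \cite[Proposition 2.1]{BleyJohnston08} then transfers the global question to the maximal order of $H$, where it is settled by an id\`{e}lic calculation in the locally free class group. A last step passes from the normalized radical to an arbitrary one.

There is related work in several directions. Del Corso and Rossi \cite{CorsoRossi10} treat cyclic Kummer extensions of any degree. Prestidge \cite{Prestidge24} extends Truman's results to larger tame radical extensions, including those generated by several $p$th roots, again by means of local integral bases and id\`{e}les. Truman \cite{Truman18} proves freeness for commutative Hopf-Galois structures on tame almost classically Galois extensions of $p$-adic fields, by a projectivity argument that also rests on an integer of trace one. Gil-Mu\~{n}oz \cite{GilMunoz23} proves freeness for radical extensions that have an integral basis of eigenvectors of $H$; in our setting tameness rules out such a basis.

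Our tools are classical. Resolvents and the group determinant are standard in the study of normal integral bases \cite{Frohlich83}, and we claim no novelty for their use in the Kummer case. The principle that an integer of trace one is a local generator above $p$ is well known for Galois $p$-extensions. Its version for local Hopf orders is the Childs--Hurley criterion (see \cite{ChildsHurley86} and \cite[Theorem 14.7]{Childs00}), whose relevance to the normal case is noted in \cite[Section 6]{Truman20}. We prove what we need from scratch.

\section{Resolvents in tame radical extensions of prime degree} \label{section_resolvents}

Let $F=K(\zeta)$, and let $E=L(\zeta)$, which is the Galois closure of $L/K$. Put $G=\Gal(E/K)$ and $N=\Gal(E/F)$. Since $[F:K]$ divides $p-1$, the normal subgroup $N$ of $G$ has order $p$, and its elements restrict to the $p$ distinct $K$-embeddings of $L$ in $E$.

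Fix any radical generator $\beta$, with $b$ and $\bb_{j}$ as in section \ref{section_earlier}, and let $\sigma$ be the generator of $N$ with $\sigma(\beta)=\zeta\beta$. From now on the indices $i,j,k$ run from $0$ to $p-1$. The {\em Lagrange resolvents} of $x \in L$ are
\[ \rho_{j}(x) = \sum_{k} \zeta^{-jk}\sigma^{k}(x). \]
Each $\rho_{j}$ is $K$-linear and $\rho_{j}(\beta^{i}) = p\,\delta_{i,j}\beta^{i}$, so
\begin{equation} \label{eqn_inversion}
\rho_{j}(x) \in K\beta^{j} \quad \text{and} \quad x = \frac{1}{p}\sum_{j}\rho_{j}(x).
\end{equation}
The $p$ independent vectors $(\zeta^{-jk})_{k}$ are eigenvectors of the circulant matrix $(\sigma^{k-i}(x))_{i,k}$, with eigenvalues $\rho_{j}(x)$. This gives the familiar formula
\begin{equation} \label{eqn_circulant}
\det\left(\sigma^{k-i}(x)\right)_{i,k} = \prod_{j}\rho_{j}(x).
\end{equation}

The associated ideals describe the integers on the lines $K\beta^{j}$:

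\begin{lemma} \label{lem_eigenspaces}
For each $j$ we have $\OL \cap K\beta^{j} = \bb_{j}^{-1}\beta^{j}$.
\end{lemma}
\begin{proof}
Let $c \in K^{\times}$. Then $c\beta^{j}$ is integral if and only if its $p$th power $c^{p}b^{j}$ is integral. This means that $pv_{\p}(c)+jv_{\p}(b) \geq 0$, or equivalently $v_{\p}(c) \geq -\lfloor jv_{\p}(b)/p \rfloor$, for every $\p$.
\end{proof}

Tameness enters only through the next lemma.

\begin{lemma} \label{lem_trace}
There exists $t \in \OL$ with $\Tr_{L/K}(t)=1$. For any such $t$ and any $j$:
\begin{enumerate}
\item $\rho_{j}(t) \equiv 1 \pmod{(1-\zeta)\OE}$, and so $\rho_{j}(t)$ lies in no prime of $\OE$ above $p$;
\item $\rho_{j}(yt)=y$ for all $y \in K\beta^{j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the ideal $\Tr_{L/K}(\OL)$ were contained in a prime $\p$, then $\p^{-1}\OL$ would lie in the inverse different, so $\p\OL$ would divide the different of $L/K$. This contradicts Dedekind's theorem \cite[Chapter III, Theorem 2.6]{Neukirch99}, by which a tame prime of $\OL$ with ramification index $e$ occurs in the different with exponent exactly $e-1$. Hence $t$ exists.

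Modulo $1-\zeta$ we have $\rho_{j}(t) \equiv \sum_{k}\sigma^{k}(t) = 1$. Every prime above $p$ contains $1-\zeta$, because $(1-\zeta)^{p-1} \in p\OE$, and (1) follows. For (2), we have $\sigma^{k}(y)=\zeta^{jk}y$, so $\rho_{j}(yt) = y\sum_{k}\sigma^{k}(t) = y$.
\end{proof}

\section{The Hopf-Galois structure and its idempotents} \label{section_HGS}

The material in this section is known (compare \cite[Section 4]{Truman20}), and we include the brief verification. Let $G$ act on the group algebra $E[N]$ through its Galois action on $E$ and by conjugation on $N$. The orthogonal idempotents
\[ e_{j} = \frac{1}{p}\sum_{k}\zeta^{-jk}\sigma^{k} \]
form an $E$-basis of $E[N]$.

\begin{proposition} \label{prop_HGS}
The only Hopf-Galois structure on $L/K$ is given by $H=E[N]^{G}$, acting by $\left(\sum_{k}c_{k}\sigma^{k}\right)\cdot x = \sum_{k}c_{k}\sigma^{k}(x)$. Moreover, $H=\bigoplus_{j}Ke_{j}$.
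\end{proposition}
\begin{proof}
Let $X=G/\Gal(E/L)$, and let $\lambda : G \rightarrow \Perm(X)$ be left translation. By the theorem of Greither and Pareigis \cite[Theorem 2.1]{GreitherPareigis87}, there is one Hopf-Galois structure for each regular subgroup $P$ of $\Perm(X)$ normalized by $\lambda(G)$, and there are no others. Its Hopf algebra is $E[P]^{G}$, and $\sum_{\eta} c_{\eta}\eta$ sends $x$ to $\sum_{\eta} c_{\eta}\,\eta^{-1}(\overline{1})(x)$.

One such subgroup is $\lambda(N)$. For any such $P$, the product $P\lambda(N)$ is a $p$-subgroup of $\Perm(X)$, and since $p^{2} \nmid p!$ this forces $P=\lambda(N)$. Identifying $\sigma^{k}$ with $\lambda(\sigma^{-k})$ gives the first assertion.

If $g \in G$ and $g(\zeta)=\zeta^{d}$, then $g\sigma g^{-1}$ sends $\beta$ to $\zeta^{d}\beta$ and so equals $\sigma^{d}$. Thus $g$ permutes the terms of the sum defining $e_{j}$. The basis $(e_{j})$ is therefore fixed by $G$, which gives the second assertion.
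\end{proof}

Note that $H$ and its action do not depend on the choice of $\beta$, and that $pe_{j}\cdot x = \rho_{j}(x)$. An element $h \in H$ has two expressions $h = \sum_{j}u_{j}e_{j} = \sum_{k}c_{k}\sigma^{k}$, with $u_{j} \in K$ and $c_{k} \in F$, and we have
\begin{equation} \label{eqn_coordinates}
pc_{k} = \sum_{j}\zeta^{-jk}u_{j}, \qquad u_{j} = \sum_{k}\zeta^{jk}c_{k}, \qquad \rho_{j}(h\cdot x) = u_{j}\rho_{j}(x).
\end{equation}

\section{Local and global Hopf-Galois module structure} \label{section_HGMS}

Let $\Lambda = \OE[N]^{G} = H \cap \OE[N]$; if $\zeta \in K$ this is just $\OK[G]$. In order to handle the local and global questions at once, let $R$ denote either $\OK$ or its localization (not completed) at a prime $\p$. Put
\[ S = R\OL, \qquad T = R\OE, \qquad S_{j} = S \cap K\beta^{j}. \]
Then $S$ and $T$ are the integral closures of $R$ in $L$ and $E$, so $T \cap L = S$ and $T \cap K = R$. Clearing denominators shows that $R\Lambda = H \cap T[N]$. Hence $S$ is an $R\Lambda$-module, and $\rho_{j}(S) \subseteq S_{j}$. Fix $t$ as in lemma \ref{lem_trace}. Both of our theorems come from the following proposition.

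\begin{proposition} \label{prop_generators}
An element $x \in S$ is a free generator of $S$ over $R\Lambda$ if and only if $S_{j}=R\rho_{j}(x)$ for every $j$.
\end{proposition}
\begin{proof}
Suppose that $S=R\Lambda\cdot x$, and let $y \in S_{j}$. Write $yt=h\cdot x$ with $h \in R\Lambda$. In the notation of \eqref{eqn_coordinates} all the $c_{k}$ lie in $T$, so $u_{j} \in T \cap K = R$. By lemma \ref{lem_trace}(2),
\[ y = \rho_{j}(yt) = u_{j}\rho_{j}(x) \in R\rho_{j}(x). \]

Conversely, suppose that $S_{j}=R\rho_{j}(x)$ for every $j$. Then no $\rho_{j}(x)$ is zero, so $h \mapsto h\cdot x$ is a bijection from $H$ to $L$. Let $z \in S$, and write $z=h\cdot x$ with $h=\sum_{j}u_{j}e_{j}=\sum_{k}c_{k}\sigma^{k} \in H$. We must show that each $c_{k}$ lies in $T$, and we do so by finding two coprime denominators for it.

First, $u_{j}\rho_{j}(x) = \rho_{j}(z) \in S_{j} = R\rho_{j}(x)$, so every $u_{j}$ lies in $R$. By \eqref{eqn_coordinates},
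\[ pc_{k} \in T. \]
Second, $\sigma$ fixes the $c_{k}$, so applying the powers of $\sigma$ to $z=h\cdot x$ gives the linear system
\[ \sum_{k}\sigma^{k-i}(x)\,c_{k} = \sigma^{-i}(z) \qquad (0 \leq i \leq p-1). \]
Its coefficients and right-hand sides lie in $T$. By Cramer's rule and \eqref{eqn_circulant},
\[ Dc_{k} \in T, \quad \text{where } D=\prod_{j}\rho_{j}(x). \]
Now $\rho_{j}(t) \in S_{j} = R\rho_{j}(x)$, so $D$ divides $\prod_{j}\rho_{j}(t)$ in $T$. By lemma \ref{lem_trace}(1), no maximal ideal of $T$ contains both $p$ and $D$. Thus $pT+DT=T$, and $c_{k} \in T$.
\end{proof}

We apply the proposition first to the localizations of $\OK$.

\begin{theorem} \label{thm_local}
The associated order $\A$ is equal to $\OE[N]^{G}$, and $\OL$ is locally free of rank one over $\A$. At a prime $\p$ dividing $p$, every $t \in \OL$ of trace one is a free generator. At a prime $\p$ not dividing $p$, with uniformizer $\pi \in K$, a free generator is
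\[ \frac{1}{p}\sum_{j} \frac{\beta^{j}}{\pi^{r_{j}}}, \quad \text{where } r_{j} = \lfloor jv_{\p}(b)/p \rfloor. \]
\end{theorem}
\begin{proof}
Let $R$ be the localization of $\OK$ at $\p$, and let $x$ be the proposed generator. If $\p \mid p$, then $\rho_{j}(x)$ is a unit of $T$ by lemma \ref{lem_trace}(1), so $y/\rho_{j}(x) \in T \cap K = R$ for all $y \in S_{j}$. If $\p \nmid p$, then $\rho_{j}(x)=\beta^{j}/\pi^{r_{j}}$ generates $S_{j}$ by lemma \ref{lem_eigenspaces}, and $x \in S$ because $p \in R^{\times}$. In both cases proposition \ref{prop_generators} shows that $x$ is a free generator of $S$ over $R\Lambda$.

We already know that $\Lambda \subseteq \A$. If $h \in \A$ then $h\cdot x \in S = R\Lambda\cdot x$, and so $h \in R\Lambda$, since $x$ has zero annihilator in $H$. This holds for every $\p$, so $h \in \Lambda$.
\end{proof}

Taking $R=\OK$ instead gives the criterion for freeness.

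\begin{theorem} \label{thm_global}
Let $L/K$ be any tame radical extension of number fields of prime degree $p$. The following are equivalent:
\begin{enumerate}
\item $\OL$ is free over $\A$;
\item some radical generator $\beta$ satisfies \eqref{eqn_condition};
\item every radical generator $\beta$ satisfies \eqref{eqn_condition}.
\end{enumerate}
For each radical generator $\beta$, the free generators of $\OL$ over $\A$ are exactly the elements
\[ \frac{1}{p}\sum_{j}\frac{\beta^{j}}{b_{j}} \]
with $b_{0}, \ldots ,b_{p-1}$ as in \eqref{eqn_condition}.
\end{theorem}
\begin{proof}
We have $\A=\Lambda$. By proposition \ref{prop_generators} and lemma \ref{lem_eigenspaces}, an element $x \in \OL$ is a free generator if and only if $\OK\rho_{j}(x)=\bb_{j}^{-1}\beta^{j}$ for every $j$, that is, $\rho_{j}(x)=\beta^{j}/b_{j}$ for some generator $b_{j}$ of $\bb_{j}$. By \eqref{eqn_inversion}, these equations say that $x=\frac{1}{p}\sum_{j}\beta^{j}/b_{j}$. This proves the last assertion. The equivalence of (1), (2) and (3) follows, because $\beta$ was arbitrary and because $\OL$, if free, has rank $\dim_{K}L/\dim_{K}H=1$.
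\end{proof}

\section{Explicit local generators when $p$ is unramified} \label{section_unramified}

Theorem \ref{thm_global} contains \cite[Theorem 5.5]{Truman20}, and theorem \ref{thm_local} contains the structural assertions of \cite[Theorem 5.1]{Truman20}. The latter also names a local generator above $p$, built from a radical whose $p$th power is congruent to $1$ modulo $p^{2}$. For completeness we derive this formula too. It is the only place where the ramification of $p$ in $K$ matters.

\begin{proposition} \label{prop_explicit}
If $p$ is unramified in $K$, then there is a radical generator $\alpha$ with $\alpha^{p} \equiv 1 \pmod{p^{2}\OK}$. For any such $\alpha$, the element $\theta = \frac{1}{p}\sum_{j}\alpha^{j}$ is an integer of trace one, and hence a free generator at every prime above $p$.
\end{proposition}
\begin{proof}
Put $\alpha=\rho_{1}(t) \in \OL \cap K\beta$. By lemma \ref{lem_trace}(1) we have $\alpha \equiv 1 \pmod{(1-\zeta)\OE}$, so $\alpha$ is nonzero and is a radical generator. Since $(1-\zeta)^{p-1} \in p\OE$, the binomial theorem gives $\alpha^{p}-1 \in p(1-\zeta)\OE$. Thus $(\alpha^{p}-1)/p$ lies in every prime of $\OK$ above $p$, and so lies in the squarefree ideal $p\OK$.

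Now let $\alpha$ be any radical generator with $\alpha^{p} \equiv 1 \pmod{p^{2}\OK}$. Then
\[ \theta(\theta-1) = \frac{\alpha^{p}-1}{p(\alpha-1)} \cdot \frac{1}{p}\sum_{j}(\alpha^{j}-1) = \frac{\alpha^{p}-1}{p^{2}}\sum_{j}\frac{\alpha^{j}-1}{\alpha-1} \in \OL, \]
so $\theta$ is integral. Its trace is $1$, since $\alpha^{j}$ has trace zero for $0<j<p$. Theorem \ref{thm_local} now applies.
\end{proof}

At the primes not dividing $p$, Truman's generators are those of theorem \ref{thm_local} with $\beta=\alpha$. He works with completions, but a free generator over a localization remains one after completing. The uniformizer may then be chosen anywhere in the completed field: changing it multiplies the generator by $\sum_{j}u^{r_{j}}e_{j}$ for a local unit $u$, and this element is a unit of the completed order because $pe_{j} \in \A$ and $\p \nmid p$.

\end{document}
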